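\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[round,authoryear]{natbib}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}
\newenvironment{con}[1]{\renewcommand\thecondition{#1}\condition}{\endcondition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Log}{Log}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\mx}{\mathbf x}
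\newcommand{\mz}{\mathbf z}
\newcommand{\mX}{\mathbf X}
\newcommand{\mb}{\mathbf b}
\newcommand{\mh}{\mathbf h}
\newcommand{\mt}{\mathbf t}
\newcommand{\md}{\mathbf d}
\newcommand{\mP}{\mathbf P}
\newcommand{\bu}{\mathbf u}
\newcommand{\bPhi}{\bm\Phi}
\newcommand{\tran}{^{\top}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hE}{\widehat E}
\newcommand{\hm}{\widehat m}

\begin{document}

\title{Local Fr\'echet regression with polyspherical predictors:\\ An elementary proof of the uniform convergence rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the uniform convergence rates obtained by \citet{Im2026} for local constant and local linear Fr\'echet regression on a product of spheres. The problem is reduced to smoothing polynomially many scalar responses, for which Bernstein's inequality and a union bound suffice. The proof uses no VC theory, chaining, peeling or smoothed population minimizer. It covers discontinuous kernels, arbitrary bandwidth ratios, unbounded responses and every curvature exponent, and it dispenses with the original assumptions on the smoothed minimizers. The same scalar bound gives the rate for Wasserstein responses. Consistency of factor selection and the post-selection rate follow.
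\end{abstract}

\section{Introduction}\label{sec:intro}

Locations, headings and periodic times are points on spheres, and several of them together form a point on a product of spheres, or polysphere. When the response belongs to a metric space, its dependence on such a predictor can be described by the conditional Fr\'echet mean. \citet{PetersenMuller2019} developed local estimators of this mean for Euclidean predictors, and \citet{ChenMuller2022} studied their uniform convergence. \citet{ImJeonPark2025} and \citet{ImJeon2026a} treated spheres and tori. \citet{ImJeon2026b} obtained uniform rates on Riemannian manifolds for a single bandwidth, under VC-type conditions on the kernel classes.

\citet{Im2026} established uniform rates on polyspheres with a separate bandwidth for each factor and applied them to factor selection. The proofs of the two uniform theorems in that paper rest on sixteen auxiliary results. They introduce the minimizer of a smoothed population objective, show that several kernel classes are of VC type, and apply the inequalities of \citet{GineGuillou2002}. For general responses they then control an increment process, centered at the moving smoothed minimizer, on a sequence of dyadic shells. Wasserstein responses, for which the usual entropy condition can fail \citep{ImJeonPark2026}, receive separate bias and stochastic analyses. \citet{Schoetz2026} and \citet{ImKurisu2026} avoid entropy conditions by means of geometric assumptions on the response space, but their regression bounds are pointwise and concern local constant weights.

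We prove both uniform theorems from five auxiliary results, with Bernstein's inequality as the only concentration tool. The starting point is that the uniform rate already contains a factor $\log n$, so a union bound over any polynomial number of scalar responses costs nothing. We take as scalar responses the difference quotients of the squared distance between points of a polynomially fine net. One bound for these quotients controls the bias and the stochastic error at every scale at once. This removes the shells and the smoothed minimizer. On the predictor side, monotonicity of the kernel replaces the VC calculations. The local linear fit differs from the local constant fit by a product of two small first moments, so it needs no separate bias expansion.

The estimators and theorems are those of \citet{Im2026}, and the tools are classical. Truncation, discretization and an exponential inequality are the usual route to uniform rates for scalar kernel estimators; see \citet{Hansen2008}. Basic inequalities and normalized increments are standard in M-estimation; see \citet{vandeGeer2000}. \citet{Schoetz2022} obtained pointwise rates for local Fr\'echet regression assuming curvature of the unsmoothed objective only, using chaining and peeling. The block form of the local linear weights appears in \citet{PetersenMuller2019} and \citet{ImJeon2026b}. We retain from \citet{Im2026} the passage from local entropy to polynomial covering numbers, which is the familiar iteration of a doubling property, and the quantile projection, which follows \citet{PetersenMuller2026}. Our contribution is the reduction that makes these elementary tools sufficient.

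Section~\ref{sec:setting} recalls the estimators and the selection rule. Section~\ref{sec:theory} states the conditions and results, of which Theorem~\ref{thm:main} is the main one. Section~\ref{sec:discussion} discusses the scope of the method. The Supplement contains complete proofs and uses no result of \citet{Im2026}.

\section{Problem setting and estimators}\label{sec:setting}

\subsection{Problem setting}

Let $(\mX^{(i)},Y^{(i)})$, $i=1,\ldots,n$, be independent copies of $(\mX,Y)$. The response $Y$ lies in a separable metric space $(\M,d_\M)$, and the predictor $\mX$ lies in $\Sph^{\md}:=\prod_{\ell=1}^p\Sph^{d_\ell}$, where $p$ and the dimensions $d_\ell\ge1$ are fixed. For $A\subseteq[p]:=\{1,\ldots,p\}$, a subscript $A$ retains the factors in $A$, and $|\md_A|:=\sum_{\ell\in A}d_\ell$. Put
\[
M_{\oplus,A}(\mx_A,y):=\E[d_\M^2(Y,y)\mid\mX_A=\mx_A],
\]
and let $m_{\oplus,A}(\mx_A)$ be its minimizer over $y\in\M$. We write $m_\oplus:=m_{\oplus,[p]}$ for the regression function and $m_0:=m_{\oplus,\varnothing}$ for the Fr\'echet mean of $Y$.

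\subsection{Local constant estimator}

For a kernel $L:[0,\infty)\to[0,\infty)$ and a deterministic vector $\mt=(t_\ell:\ell\in[p])$ of positive bandwidths, which may depend on $n$, set
\[
\cL_{\mx_A}(\mz_A):=\prod_{\ell\in A}t_\ell^{-d_\ell}L\left(\frac{1-\mz_\ell\tran\mx_\ell}{t_\ell^2}\right),\qquad
\widehat W_{\mx_A,0}(\mz_A):=\frac{\cL_{\mx_A}(\mz_A)}{n^{-1}\sum_{i=1}^n\cL_{\mx_A}(\mX_A^{(i)})}.
\]
The weight is defined when its denominator is positive. The local constant estimator $\hm_{\mt_A,0}(\mx_A)$ is a minimizer over $y\in\M$ of
\begin{equation}\label{eq:objective}
\frac1n\sum_{i=1}^n\widehat W_{\mx_A,s}(\mX_A^{(i)})\,d_\M^2(Y^{(i)},y)
\end{equation}
with $s=0$.

\subsection{Local linear estimator}

Let $\mP_{\mx_\ell}:=\mathbf I-\mx_\ell\mx_\ell\tran$ be the projection onto the tangent space at $\mx_\ell$, and let $\cT_{\mx_A}$ be the direct sum of these spaces over $\ell\in A$. With $\sgn(\bu):=\bu/\|\bu\|$ and $\sgn(\mathbf 0):=\mathbf 0$, define
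\[
\Log_{\mx_\ell}\mz_\ell:=\arccos(\mx_\ell\tran\mz_\ell)\sgn(\mP_{\mx_\ell}\mz_\ell),\qquad
\bPhi_{\mx_A}(\mz_A):=\left(t_\ell^{-1}\Log_{\mx_\ell}\mz_\ell:\ell\in A\right)\in\cT_{\mx_A}.
\]
The $\ell$th block vanishes at $\mz_\ell=\pm\mx_\ell$, as in \citet{Im2026}. Write $\overline{\bPhi}_{\mx_A}:=(1,\bPhi_{\mx_A}\tran)\tran$ and
\begin{align*}
\widehat{\bm\Gamma}(\mx_A)&:=\frac1n\sum_{i=1}^n\left(\cL_{\mx_A}\overline{\bPhi}_{\mx_A}\overline{\bPhi}_{\mx_A}\tran\right)(\mX_A^{(i)}),\\
\widehat W_{\mx_A,1}(\mz_A)&:=\cL_{\mx_A}(\mz_A)\,(1,0,\ldots,0)\,\widehat{\bm\Gamma}(\mx_A)^\dagger\,\overline{\bPhi}_{\mx_A}(\mz_A),
\end{align*}
where $\dagger$ is the Moore--Penrose inverse. This weight is defined when $\widehat{\bm\Gamma}(\mx_A)$ has rank $1+|\md_A|$, and it may be negative. The local linear estimator $\hm_{\mt_A,1}(\mx_A)$ minimizes \eqref{eq:objective} with $s=1$. Either estimator is taken to be the sample Fr\'echet mean if $A=\varnothing$ or its weights are undefined.

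\subsection{Factor selection}

Let $R(A):=\E[d_\M^2(Y,m_{\oplus,A}(\mX_A))]$. The active set $A_0$ is the smallest set with $R(A_0)=R([p])$; Lemma~\ref{lem:active} shows that it exists. Split the sample into a fixed number $K\ge2$ of deterministic folds $I_1,\ldots,I_K$, each of size of order $n$. Let $\hm^{(-j)}_{\mb_A,0}$ be the local constant estimator with bandwidth $\mb$ computed without $I_j$, and put
\begin{align*}
\widehat R(A)&:=\frac1n\sum_{j=1}^K\sum_{i\in I_j}d_\M^2\left(Y^{(i)},\hm^{(-j)}_{\mb_A,0}(\mX_A^{(i)})\right),&
\widehat\Delta_\ell&:=\widehat R([p]\setminus\{\ell\})-\widehat R([p]),\\
\widehat V_Y&:=\frac1{n(n-1)}\sum_{i<i'}d_\M^2(Y^{(i)},Y^{(i')}),&
V_Y&:=\E[\widehat V_Y].
\end{align*}
Given a constant $c_\tau>0$ and a sequence $a_n>0$, the selected set is $\widehat A:=\{\ell:\widehat\Delta_\ell>c_\tau\widehat V_Ya_n\}$. The selected estimator is $\hm_{\mb,\mh,s}(\mx):=\hm_{\mh_{\widehat A},s}(\mx_{\widehat A})$, where $\mh$ is a second bandwidth vector.

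\section{Asymptotic theory}\label{sec:theory}

For $\mt\in\{\mb,\mh\}$, put $v_\mt(A):=\prod_{\ell\in A}t_\ell^{d_\ell}$ and $b_\mt(A):=\sum_{\ell\in A}t_\ell^2$. Conditions and theorems carry the same labels as in \citet{Im2026}.

\subsection{Common regularity conditions}

\begin{con}{L1}\label{L1}
$L$ is nonincreasing, and $0<\int_0^\infty L^k(u^2)u^j\dd u<\infty$ for $k\in\{1,2\}$ and all integers $j\ge0$.
\end{con}

\begin{con}{B1}\label{B1}
For $\mt\in\{\mb,\mh\}$, $\max_\ell t_\ell\to0$ and $nv_\mt([p])/\log n\to\infty$.
\end{con}

Let $\omega$ denote product surface measure on the factors concerned. A bar over a function on $\Sph^{\md}$ denotes its extension to $\prod_\ell(\R^{d_\ell+1}\setminus\{\mathbf 0\})$ obtained by normalizing each argument.

\begin{con}{D1}\label{D1}
$\mX$ has a positive density $f$ with respect to $\omega$, and $\bar f$ is twice continuously differentiable.
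\end{con}

Suppose that, for every $\mx$, the law of $Y$ given $\mX=\mx$ has a jointly measurable density $y\mapsto g_y(\mx)$ with respect to the law $P_Y$ of $Y$. Conditional laws given $\mX_A$ are obtained by integrating $fg_y$ over the other factors. Put
\[
D(y):=\max\{1,d_\M(y,m_0)\},\qquad
G(y):=\sup_{\mx\in\Sph^{\md}}\left(g_y(\mx)+\|\nabla\bar g_y(\mx)\|+\|\nabla^2\bar g_y(\mx)\|_{\mathrm{op}}\right).
\]

\begin{con}{D2}\label{D2}
Each $\bar g_y$ is twice continuously differentiable, and $\E[D(Y)^2G(Y)]<\infty$.
\end{con}

\subsection{Uniform convergence rates for Wasserstein responses}

Let $\mathcal W_2(\cI)$ consist of the distributions on a compact interval $\cI$. Its metric is $W_2(y,y')=\|Q_y-Q_{y'}\|_{L^2(0,1)}$, where $Q_y$ is the quantile function of $y$.

\begin{theorem}\label{thm:wass}
Let $\M=\mathcal W_2(\cI)$, and assume Conditions~\ref{L1}, \ref{B1} and \ref{D1}--\ref{D2}. For $s\in\{0,1\}$ and $\mt\in\{\mb,\mh\}$, simultaneously for all $A\subseteq[p]$,
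\[
\sup_{\mx_A}W_2\left(\hm_{\mt_A,s}(\mx_A),m_{\oplus,A}(\mx_A)\right)=O_\P\left(b_\mt(A)+\sqrt{\frac{\log n}{nv_\mt(A)}}\right).
\]
\end{theorem}

\subsection{Uniform convergence rates for responses in general metric spaces}

Fix $s\in\{0,1\}$. Let $\cK_A$ be the range of $m_{\oplus,A}$, let $B_\M(y,\delta)$ be an open ball, and let $N(\epsilon,\cdot)$ be the $\epsilon$-covering number.

\begin{con}{B2}\label{B2}
For $\mt\in\{\mb,\mh\}$, $\max_{i\le n}D(Y^{(i)})=O_\P\left(\sqrt{nv_\mt([p])/\log n}\right)$.
\end{con}

\begin{con}{M1}\label{M1}
The mean $m_0$ exists uniquely and $\E[d_\M^2(Y,m_0)]<\infty$. A measurable sample Fr\'echet mean exists almost surely.
\end{con}

\begin{con}{M2}\label{M2}
Each $m_{\oplus,A}$ is uniquely defined everywhere and measurable. For each $\epsilon>0$, the excess $M_{\oplus,A}(\mx_A,y)-M_{\oplus,A}(\mx_A,m_{\oplus,A}(\mx_A))$ is bounded away from zero over all $A$, $\mx_A$ and $y$ with $d_\M(y,m_{\oplus,A}(\mx_A))>\epsilon$.
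\end{con}

\begin{con}{M3}\label{M3}
For all sufficiently small bandwidths and all nonempty $A$, almost surely \eqref{eq:objective} has a minimizer at every $\mx_A$ where the weights are defined. The minimizer can be chosen jointly measurable in the data and $\mx_A$.
\end{con}

\begin{con}{M4}\label{M4}
There are $\beta>1$ and $c_\oplus,\eta_\oplus>0$ such that the excess in Condition~\ref{M2} is at least $c_\oplus d_\M(y,m_{\oplus,A}(\mx_A))^\beta$ whenever $d_\M(y,m_{\oplus,A}(\mx_A))\le\eta_\oplus$.
\end{con}

\begin{con}{M5}\label{M5}
There are $r_\M,\delta_\M,C_\M\in(0,\infty)$ such that, if $d_\M(y,\cK_A)<r_\M$ for some $A$ and $0<\delta\le\delta_\M$, then
\[
\int_0^{1/2}\sqrt{1+\log N(\delta\epsilon,B_\M(y,\delta))}\dd\epsilon\le C_\M.
\]
\end{con}

\begin{con}{M6}\label{M6}
Bounded balls of $\M$ are totally bounded.
\end{con}

Conditions~\ref{M3} and \ref{M4} are weaker than their counterparts in \citet{Im2026}. The original versions also require the smoothed population objective to have a unique measurable minimizer and to satisfy a curvature inequality around it. All other conditions are unchanged. Define
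\[
r_{n,\mt}(A):=b_\mt(A)^{1/(\beta-1)}+\left(\frac{\log n}{nv_\mt(A)}\right)^{1/[2(\beta-1)]},
\]
with $\beta=2$ in the Wasserstein case.

\begin{theorem}\label{thm:main}
Assume Conditions~\ref{L1}, \ref{B1}--\ref{B2}, \ref{D1}--\ref{D2} and \ref{M1}--\ref{M6}. For $\mt\in\{\mb,\mh\}$,
\[
\max_{A\subseteq[p]}\frac1{r_{n,\mt}(A)}\sup_{\mx_A}d_\M\left(\hm_{\mt_A,s}(\mx_A),m_{\oplus,A}(\mx_A)\right)=O_\P(1).
\]
\end{theorem}

A short additional argument, on which nothing else depends, removes one more hypothesis.

\begin{proposition}\label{prop:noM6}
Theorem~\ref{thm:main} remains true without Condition~\ref{M6}.
\end{proposition}

\subsection{Factor selection and post-selection estimation}

\begin{theorem}\label{thm:select}
Assume the conditions of Theorem~\ref{thm:wass} or \ref{thm:main} for $s=0$ and bandwidth $\mb$. If $0<V_Y<\infty$, $a_n\to0$ and $r_{n,\mb}([p])=o(a_n)$, then $\P(\widehat A=A_0)\to1$.
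\end{theorem}

The original statement also assumes $n^{-1/2}=o(a_n)$. This is not needed, because the population losses of the two models compared for an inactive factor coincide.

\begin{theorem}\label{thm:post}
In addition to the conditions of Theorem~\ref{thm:select}, assume those of Theorem~\ref{thm:wass} or \ref{thm:main} for a given $s$ and bandwidth $\mh$. Then
\[
\sup_{\mx\in\Sph^{\md}}d_\M\left(\hm_{\mb,\mh,s}(\mx),m_\oplus(\mx)\right)=O_\P\left(r_{n,\mh}(A_0)\right).
\]
\end{theorem}

\section{Discussion}\label{sec:discussion}

The proof separates the predictor from the response. The polysphere and the kernel enter the uniform rates only through the scalar bound in Proposition~\ref{prop:scalar}. The deduction of Theorem~\ref{thm:main} from that bound is purely metric, so it applies to any signed weights with the same scalar properties.

The union bound is free because the target rate contains $\log n$. The method would therefore not recover pointwise rates without a logarithm. As in \citet{Im2026}, the observations are independent, the number of factors is fixed and the bandwidths are deterministic.

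\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theHsection}{supp.\arabic{section}}

\begin{center}
{\Large\bf Supplement: Proofs}
\end{center}

\noindent
There are finitely many factor sets, so we fix $A$, $\mt$ and $s$ and drop them from the notation. Thus $\mx,\mz\in\Sph^{\md_A}$, $m=m_{\oplus,A}$, $\hm=\hm_{\mt_A,s}$, and $\ell$ ranges over $A$. Put
\[
v:=v_\mt(A),\qquad b:=b_\mt(A),\qquad \rho:=\sqrt{\log n/(nv)},\qquad r:=b+\rho.
\]
For large $n$ all bandwidths are at most one, so $v\ge v_\mt([p])$. Conditions~\ref{B1}--\ref{B2} then give
\[
r\to0,\qquad n^{-1}\le v\le t_\ell,\qquad n^{-1/2}\le\rho,\qquad \max_{i\le n}D(Y^{(i)})=O_\P(1/\rho).
\]
For Wasserstein responses the last relation is automatic, since $D$ is bounded. The case $A=\varnothing$ is included by taking a one-point predictor space of mass one, $v=1$, $b=0$ and $s=0$.

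Positive constants $c$ and $C$ may change from line to line and do not depend on $n$ or $\mx$. We write $P$ and $P_n$ for population and sample averages over $(\mX_A,Y)$. Statements about suprema may be read in outer probability. We use Bernstein's inequality in the following form \citep[Lemma~2.2.9]{vdVW1996}: if $|\zeta|\le U$ and $P\zeta^2\le\sigma^2$, then
\[
\P\left(|(P_n-P)\zeta|>u\right)\le2\exp\left(-\frac{nu^2}{2\sigma^2+2Uu}\right),\qquad u>0.
\]

\section{Auxiliary results}\label{supp:aux}

This section uses Conditions~\ref{L1} and \ref{D1}--\ref{D2} and the relations above. For a measurable $\phi:\M\to\R$ with $|\phi|\le D^2$, set
\[
F_\phi(\mx):=\iint\phi(w)\,(fg_w)(\mx,\mx_{A^c})\,P_Y(\mathrm dw)\dd\omega(\mx_{A^c}).
\]
Then $P[\Psi\phi]=\int\Psi F_\phi\dd\omega$ for every bounded measurable function $\Psi$ of the predictor. The conditional expectation of $\phi(Y)$ and its estimate are
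\[
E_\mx\phi:=\frac{F_\phi(\mx)}{F_1(\mx)},\qquad \hE_\mx\phi:=P_n[\widehat W_{\mx,s}\,\phi].
\]
We also write $|\hE_\mx|\phi:=P_n[|\widehat W_{\mx,s}|\,\phi]$. Since $f$ is bounded above and away from zero and $g_w\le G(w)$,
\begin{equation}\label{eq:F}
F_1\ge c,\qquad |F_\phi|\le C\,\E[|\phi(Y)|G(Y)]\le C.
\end{equation}

\subsection{Kernel moments}

Given $\mx$, write $\mz_\ell=\mx_\ell\cos\theta_\ell+\bm\xi_\ell\sin\theta_\ell$, where $\theta_\ell\in[0,\pi]$ and $\bm\xi_\ell$ is a unit vector orthogonal to $\mx_\ell$. Surface measure on the $\ell$th factor is $\sin^{d_\ell-1}\theta_\ell\dd\theta_\ell\dd\bm\xi_\ell$, with counting measure for $\bm\xi_\ell$ if $d_\ell=1$. For $\theta_\ell<\pi$, the $\ell$th block of $\bPhi_\mx$ is $\theta_\ell\bm\xi_\ell/t_\ell$. Put
\[
\lambda_\ell(\theta):=L\left(\frac{1-\cos\theta}{t_\ell^2}\right),\qquad k_\mx(\mz):=\kappa^{-1}\prod_\ell\lambda_\ell(\theta_\ell),
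\]
where $\kappa$, which does not depend on $\mx$, makes $k_\mx$ a probability density. Replacing $\cL_\mx$ by its multiple $k_\mx$ changes neither weight.

\begin{lemma}\label{lem:kernel}
We have $\kappa\ge cv$, $k_\mx(1+\|\bPhi_\mx\|^2)\le C/v$ and
\begin{equation}\label{eq:second}
c\,\mathbf I\preceq\int k_\mx\bPhi_\mx\bPhi_\mx\tran\dd\omega\preceq C\,\mathbf I\quad\text{on }\cT_\mx.
\end{equation}
Uniformly over $|\phi|\le D$,
\begin{equation}\label{eq:bias}
\left|P[k_\mx\phi]-F_\phi(\mx)\right|\le Cb,\qquad \left\|P[k_\mx\bPhi_\mx\phi]\right\|\le C\sqrt b.
\end{equation}
\end{lemma}

\begin{proof}
Put $u=\theta/t_\ell$. Since $\theta^2/5\le1-\cos\theta\le\theta^2$ on $[0,\pi]$, we have $L(u^2)\le\lambda_\ell(\theta)\le L(u^2/5)$. Hence
\[
J_{\ell,j}:=\int_0^\pi\lambda_\ell(\theta)(\theta/t_\ell)^j\sin^{d_\ell-1}\theta\dd\theta\asymp t_\ell^{d_\ell},\qquad j\in\{0,2\}.
\]
For the upper bound, use $\sin\theta\le\theta$ and Condition~\ref{L1}. For the lower bound, restrict to $u\le1$, where $\sin\theta\ge\theta/2$, and note that $L$ is positive near zero. Thus $\kappa\asymp v$. The pointwise bound follows because $L\le L(0)$ and, by monotonicity, $u^2L(u^2)\le2\int_0^\infty L(x^2)x\dd x$. Under $k_\mx$, all the $\theta_\ell$ and $\bm\xi_\ell$ are independent, and each $\bm\xi_\ell$ is uniform. The matrix in \eqref{eq:second} is therefore block diagonal with blocks $J_{\ell,2}\mP_{\mx_\ell}/(d_\ell J_{\ell,0})$. This proves \eqref{eq:second}, and also $\int k_\mx\|\bm\theta\|^2\dd\omega\le Cb$ for $\bm\theta=(\theta_\ell)_\ell$.

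Consider the curve $\mz_\ell(u)=\mx_\ell\cos(u\theta_\ell)+\bm\xi_\ell\sin(u\theta_\ell)$, $|u|\le1$, and put $\mz^*=\mz(-1)$. Its velocity has norm $\|\bm\theta\|$, and its acceleration has norm at most $\|\bm\theta\|^2$. By Conditions~\ref{D1}--\ref{D2}, the first and second derivatives of $u\mapsto(fg_w)(\mz(u),\mx_{A^c})$ are bounded by $CG(w)\|\bm\theta\|$ and $CG(w)\|\bm\theta\|^2$, respectively. Taylor's formula and integration over $w$ and $\mx_{A^c}$ give
\begin{equation}\label{eq:taylor}
|F_\phi(\mz)-F_\phi(\mx)|\le C\|\bm\theta\|,\qquad |F_\phi(\mz)+F_\phi(\mz^*)-2F_\phi(\mx)|\le C\|\bm\theta\|^2.
\end{equation}
The reflection $\mz\mapsto\mz^*$ preserves $k_\mx\dd\omega$, so the second inequality gives the first part of \eqref{eq:bias}. The reflection reverses $\bPhi_\mx$, so $P[k_\mx\bPhi_\mx\phi]=\int k_\mx\bPhi_\mx(F_\phi-F_\phi(\mx))\dd\omega$. The first inequality and Cauchy--Schwarz bound this by $C\sqrt b$.
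\end{proof}

\subsection{Kernel averages}

Call a deterministic sequence $\cF_n$ of sets of measurable functions on $\M$ \emph{admissible} if $|\cF_n|=O(n^q)$ for some $q$ and every $\phi\in\cF_n$ satisfies $|\phi|\le D$.

\begin{lemma}\label{lem:deviation}
Let $\Psi_\mx$ be $k_\mx$ multiplied by a fixed monomial of degree at most two in the ambient coordinates of $\bPhi_\mx$. If $\cF_n$ is admissible, then
\[
\max_{\phi\in\cF_n}\sup_\mx|(P_n-P)(\Psi_\mx\phi)|=O_\P(\rho).
\]
\end{lemma}

\begin{proof}
First consider any deterministic collection of polynomially many products $\Psi\phi$ with
\begin{equation}\label{eq:class}
|\Psi|\le C/v,\qquad \int|\Psi|\dd\omega\le C,\qquad |\phi|\le D.
\end{equation}
By \eqref{eq:F}, $P(\Psi\phi)^2\le\int\Psi^2F_{D^2}\dd\omega\le C/v$. Fix $T\ge1$ and set $\phi$ to zero where $D>T/\rho$. This changes the mean by at most $(\rho/T)\int|\Psi|F_{D^2}\dd\omega\le C\rho$. It changes no sample value unless $\max_iD(Y^{(i)})>T/\rho$, an event whose limiting upper probability tends to zero as $T\to\infty$. The truncated product is bounded by $CT/(\rho v)$. By Bernstein's inequality, its deviation exceeds $u\rho$ with probability at most
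\[
2\exp\left(-\frac{nv\rho^2u^2}{C(1+Tu)}\right)=2n^{-u^2/[C(1+Tu)]}.
\]
A union bound with $u$ large shows that the maximal deviation over the collection is $O_\P(\rho)$.

Each $\Psi_\mx$ satisfies \eqref{eq:class} by Lemma~\ref{lem:kernel}, so it remains to discretize $\mx$. Let $\varepsilon=n^{-8}$, and suppose that each $\mx_\ell'$ is within geodesic distance $\varepsilon$ of $\mx_\ell$. Passing from $\mx$ to $\mx'$ changes $\theta_\ell$ by at most $\varepsilon$. Extend the nonincreasing function $\lambda_\ell$ from $[0,\pi]$ to $\R$ by its endpoint values. Then $\lambda_\ell(\theta_\ell)$ changes by at most $\lambda_\ell(\theta_\ell-\varepsilon)-\lambda_\ell(\theta_\ell+\varepsilon)$. The vector $\mP_{\mx_\ell}\mz_\ell$ has norm $\sin\theta_\ell$ and changes by at most $2\varepsilon$. Since $\|\sgn\bu-\sgn\bu'\|\le2\|\bu-\bu'\|/\|\bu\|$,
\[
\|\Log_{\mx_\ell'}\mz_\ell-\Log_{\mx_\ell}\mz_\ell\|\le\varepsilon+\pi\min\{2,4\varepsilon/\sin\theta_\ell\}\le C\sqrt{\varepsilon/\sin\theta_\ell},
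\]
where the right-hand side is infinite if $\sin\theta_\ell=0$. The function $\Psi_\mx$ is a product of these bounded factors and a constant of size at most $Cn^3$, because $\kappa^{-1}\le Cn$ and $t_\ell^{-1}\le n$. Hence $|\Psi_{\mx'}-\Psi_\mx|\le\Omega_\mx$, where
\[
\Omega_\mx:=C\min\left\{\frac1v,\ n^3\sum_\ell\left(\lambda_\ell(\theta_\ell-\varepsilon)-\lambda_\ell(\theta_\ell+\varepsilon)+\sqrt{\varepsilon/\sin\theta_\ell}\right)\right\}.
\]
The integral of $\lambda_\ell(\theta-\varepsilon)-\lambda_\ell(\theta+\varepsilon)$ over $[0,\pi]$ telescopes to at most $2\varepsilon L(0)$, and $\sin^{-1/2}\theta$ is integrable. Thus $\int\Omega_\mx\dd\omega\le Cn^3\sqrt\varepsilon=C/n$. In particular, $\Omega_\mx$ satisfies \eqref{eq:class} and $P[\Omega_\mx D]\le C/n$. Therefore
\[
|(P_n-P)(\Psi_{\mx'}\phi)|\le|(P_n-P)(\Psi_\mx\phi)|+|(P_n-P)(\Omega_\mx D)|+C/n.
\]
Let $\mx$ range over an $\varepsilon$-net of the polysphere with $O(\varepsilon^{-|\md_A|})$ points, and apply the first paragraph.
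\end{proof}

\subsection{Smoothing scalar responses}

\begin{proposition}\label{prop:scalar}
There is a constant $\Lambda$ such that, with probability tending to one, the weights are defined at every $\mx$ and
\begin{equation}\label{eq:good}
\hE_\mx1=1,\qquad |\hE_\mx|D\le\Lambda,\qquad E_\mx D\le\Lambda\qquad\text{for all }\mx.
\end{equation}
For every admissible $\cF_n$,
\begin{equation}\label{eq:scalar}
\max_{\phi\in\cF_n}\sup_\mx|\hE_\mx\phi-E_\mx\phi|=O_\P(r).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $1\in\cF_n$. Put
\[
\mu_\phi:=P_n[k_\mx\phi],\qquad \bu_\phi:=P_n[k_\mx\bPhi_\mx\phi],\qquad \bm\Sigma:=P_n[k_\mx\bPhi_\mx\bPhi_\mx\tran].
\]
Lemmas~\ref{lem:kernel} and \ref{lem:deviation} give, uniformly in $\mx$ and $\phi$,
\[
\mu_\phi=F_\phi(\mx)+O_\P(r),\qquad \|\bu_\phi\|=O_\P(\sqrt b+\rho)=O_\P(\sqrt r).
\]
Together with $F_1\ge c$, they also give $\bm\Sigma\succeq c\,\mathbf I$ on $\cT_\mx$ for all $\mx$, with probability tending to one. Set $\bm\gamma:=\mathbf 0$ if $s=0$ and $\bm\gamma:=\bm\Sigma^\dagger\bu_1$ if $s=1$. Then $\|\bm\gamma\|=O_\P(\sqrt r)$, and hence $\bm\gamma\tran\bu_\phi=O_\P(r)$. In particular,
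\[
\sigma:=\mu_1-\bm\gamma\tran\bu_1=F_1(\mx)+O_\P(r)
\]
is uniformly bounded away from zero with probability tending to one.

For $s=1$, the matrix $\widehat{\bm\Gamma}(\mx)$ is a positive multiple of
$\left(\begin{smallmatrix}\mu_1&\bu_1\tran\\ \bu_1&\bm\Sigma\end{smallmatrix}\right)$,
in which $\bm\Sigma$ has Schur complement $\sigma$. The latter matrix is thus positive definite on $\R\oplus\cT_\mx$, vanishes on the orthogonal complement, and maps $\sigma^{-1}(1,-\bm\gamma\tran)\tran$ to $(1,0,\ldots,0)\tran$. For either value of $s$, the weights are therefore defined and
\[
\widehat W_{\mx,s}=\frac{k_\mx(1-\bm\gamma\tran\bPhi_\mx)}{\sigma},\qquad
\hE_\mx\phi=\frac{\mu_\phi-\bm\gamma\tran\bu_\phi}{\mu_1-\bm\gamma\tran\bu_1}=\frac{F_\phi(\mx)+O_\P(r)}{F_1(\mx)+O_\P(r)}.
\]
This proves $\hE_\mx1=1$ and, by \eqref{eq:F}, also \eqref{eq:scalar}.

Finally, $|\widehat W_{\mx,s}|\le Ck_\mx(1+\|\bPhi_\mx\|^2)$ for all $\mx$ with probability tending to one. For any fixed measurable $\psi$ with $0\le\psi\le D$, Lemma~\ref{lem:deviation}, \eqref{eq:second} and \eqref{eq:F} then yield
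\begin{equation}\label{eq:abs}
\sup_\mx\left(|\hE_\mx|\psi+E_\mx\psi\right)\le C\,\E[\psi(Y)G(Y)]+o_\P(1),
\end{equation}
with $C$ independent of $\psi$. Taking $\psi=D$ completes the proof.
\end{proof}

In what follows we work on the event \eqref{eq:good}.

\section{Uniform convergence for Wasserstein responses}

\begin{proof}[Proof of Theorem~\ref{thm:wass}]
Write $\|\cdot\|$ for the norm of $L^2(0,1)$. The quantile functions are the nondecreasing $\cI$-valued elements of this space, and they form a closed convex set $\mathcal Q$. For $\nu\in\{E_\mx,\hE_\mx\}$, let $\nu Q$ be the function obtained by applying $\nu$ to $w\mapsto Q_w(u)$ for each $u$. Since $\nu1=1$, expanding the square gives
\begin{equation}\label{eq:quadratic}
\nu\,W_2^2(\cdot,y)=\|Q_y-\nu Q\|^2+\text{a term not depending on }y.
\end{equation}
As $E_\mx Q\in\mathcal Q$, both minimizers exist uniquely, $Q_{m(\mx)}=E_\mx Q$, and $Q_{\hm(\mx)}$ is the projection of $\hE_\mx Q$ onto $\mathcal Q$. Projection is nonexpansive, so $W_2(\hm(\mx),m(\mx))\le\|\hE_\mx Q-E_\mx Q\|$.

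Divide $(0,1)$ into $n$ equal intervals with midpoints $u_j$, and let $Q_w^n$ equal $Q_w(u_j)$ on the $j$th interval. The oscillations of $Q_w$ over these intervals sum to at most the length $|\cI|$. Hence $\|Q_w-Q_w^n\|\le|\cI|n^{-1/2}$. The $n$ functions $\phi_j(w):=Q_w(u_j)$ are uniformly bounded, and they are measurable as limits of averages of $Q_w$ over intervals to the left of $u_j$. They are thus admissible after rescaling. By Proposition~\ref{prop:scalar},
\[
\sup_\mx\|\hE_\mx Q-E_\mx Q\|\le\max_{j\le n}\sup_\mx|\hE_\mx\phi_j-E_\mx\phi_j|+2\Lambda|\cI|n^{-1/2}=O_\P(r).\qedhere
\]
\end{proof}

\section{Uniform convergence for responses in general metric spaces}

\subsection{A basic inequality}

Put $H_{y,y'}(w):=d_\M^2(w,y)-d_\M^2(w,y')$. The distance $d_\M(w,y)$ lies between the absolute difference and the sum of $d_\M(y,m_0)$ and $d_\M(w,m_0)$. Squaring gives
\[
\left|H_{y,m_0}(w)-d_\M^2(y,m_0)\right|\le2d_\M(y,m_0)D(w).
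\]
By \eqref{eq:good}, both $E_\mx H_{y,m_0}$ and $\hE_\mx H_{y,m_0}$ are at least $d_\M(y,m_0)(d_\M(y,m_0)-2\Lambda)$. Each is nonpositive at its own minimizer. Hence $m(\mx)$ and $\hm(\mx)$ lie in the fixed ball
\[
\cB:=\{y\in\M:d_\M(y,m_0)\le2\Lambda\}.
\]
Factoring the difference of squares gives, with $C_0:=2+4\Lambda$,
\begin{equation}\label{eq:lip}
|H_{y,y'}|\le C_0\,d_\M(y,y')\,D,\qquad y,y'\in\cB.
\end{equation}
Write $\delta(\mx):=d_\M(\hm(\mx),m(\mx))$ for the error and $\mathcal E(\mx):=E_\mx H_{\hm(\mx),m(\mx)}$ for the excess of the conditional objective at the estimate. Optimality of $\hm(\mx)$ gives
\begin{equation}\label{eq:opt}
\mathcal E(\mx)\le(E_\mx-\hE_\mx)H_{\hm(\mx),m(\mx)}.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $U\subseteq\cB$ and $\epsilon=\epsilon_n>0$ be deterministic, and suppose that $U$ has an $\epsilon$-net $S_n\subseteq U$ whose size is at most polynomial in $n$. There is $Z_n=O_\P(r)$ such that, at every $\mx$ with $\hm(\mx),m(\mx)\in U$,
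\[
\mathcal E(\mx)\le Z_n\left(\delta(\mx)+2\epsilon\right)+4\Lambda C_0\epsilon.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:lip}, the quotients $H_{y,y'}/(C_0d_\M(y,y'))$ over distinct $y,y'\in S_n$ form an admissible family. Proposition~\ref{prop:scalar} provides $Z_n=O_\P(r)$ with
\[
\sup_\mx|(E_\mx-\hE_\mx)H_{y,y'}|\le Z_n\,d_\M(y,y'),\qquad y,y'\in S_n.
\]
Choose $y,y'\in S_n$ within $\epsilon$ of $\hm(\mx)$ and $m(\mx)$, respectively. Then $d_\M(y,y')\le\delta(\mx)+2\epsilon$, and \eqref{eq:lip} gives $|H_{\hm(\mx),m(\mx)}-H_{y,y'}|\le2C_0\epsilon D$. Substitute in \eqref{eq:opt} and use \eqref{eq:good}.
\end{proof}

\subsection{Nets near the regression function}

Put $\eta:=\min\{r_\M,\delta_\M/8\}$ and $\mathcal N:=\{y\in\cB:d_\M(y,\cK_A)<\eta\}$.

\begin{lemma}\label{lem:net}
Suppose that $\cK_A$ is totally bounded and Condition~\ref{M5} holds. For some $q<\infty$ and every $0<\epsilon\le1$, the set $\mathcal N$ contains an $\epsilon$-net of itself with at most $C\epsilon^{-q}$ points.
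\end{lemma}

\begin{proof}
The integrand in Condition~\ref{M5} is nonincreasing. Restricting the integral to $(0,1/5)$ shows that $B_\M(y,\delta)$ is covered by at most $N_0:=\exp(25C_\M^2)$ balls of radius $\delta/5$, whenever $y\in\mathcal N$ and $0<\delta\le\delta_\M$. A subset of $\mathcal N$ of diameter less than $\delta$ lies in such a ball about any of its points. It therefore splits into at most $N_0$ sets of diameter less than $\delta/2$. A finite $\eta$-net of $\cK_A$ splits $\mathcal N$ into some number $N_1$ of sets of diameter less than $\delta_\M$. After $j$ further splittings there are at most $N_1N_0^j$ sets, each of diameter less than $2^{-j}\delta_\M$. Choosing one point from each proves the claim with $q=\log_2N_0$.
\end{proof}

\subsection{Proof of the uniform convergence theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:basic} twice. First take $U=\cB$ and a fixed $\epsilon>0$; Condition~\ref{M6} supplies a finite net. Since $\delta(\mx)\le4\Lambda$, we get $\sup_\mx\mathcal E(\mx)\le o_\P(1)+4\Lambda C_0\epsilon$. As $\epsilon$ is arbitrary, $\sup_\mx\mathcal E(\mx)=o_\P(1)$. By Condition~\ref{M2}, with probability tending to one,
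\begin{equation}\label{eq:consistent}
\delta(\mx)<\min\{\eta,\eta_\oplus\}\qquad\text{for all }\mx.
\end{equation}

Next put $\delta_*:=r^{1/(\beta-1)}$, and take $U=\mathcal N$ and $\epsilon=r\delta_*$. The set $\cK_A\subseteq\cB$ is totally bounded and $r\ge n^{-1/2}$, so Lemma~\ref{lem:net} supplies a net of polynomial size. On \eqref{eq:consistent}, both $\hm(\mx)$ and $m(\mx)$ belong to $\mathcal N$, and Condition~\ref{M4} applies. At every $\mx$ with $\delta(\mx)\ge\delta_*$ we have $\epsilon\le r\delta(\mx)\le\delta(\mx)$, and hence
\[
c_\oplus\delta(\mx)^\beta\le\mathcal E(\mx)\le(3Z_n+4\Lambda C_0r)\,\delta(\mx).
\]
Dividing by $\delta(\mx)$ gives
\[
\sup_\mx\delta(\mx)\le\delta_*+\left(\frac{3Z_n+4\Lambda C_0r}{c_\oplus}\right)^{1/(\beta-1)}=O_\P(\delta_*).
\]
Since $\delta_*=(b+\rho)^{1/(\beta-1)}\le Cr_{n,\mt}(A)$, taking the maximum over the finitely many sets $A$ proves the theorem.
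\end{proof}

\section{Factor selection and post-selection estimation}

In this section $A$ varies. The conditions of either uniform theorem are in force, but Condition~\ref{M6} is not used in Lemma~\ref{lem:active}. For Wasserstein responses, \eqref{eq:quadratic} shows that the excess of the conditional objective is $W_2^2(y,m(\mx))$. The separation in Condition~\ref{M2} therefore holds in both cases, as do the inclusion $\cK_A\subseteq\cB$ and \eqref{eq:lip}.

\subsection{Identification of the active factors}

\begin{lemma}\label{lem:active}
Each $m_{\oplus,A}$ is continuous, $R(A)\ge R([p])$, and $A_0$ exists. Moreover, the following are equivalent:
\textup{(a)} $R(A)=R([p])$;
\textup{(b)} $m_\oplus(\mx)=m_{\oplus,A}(\mx_A)$ for all $\mx\in\Sph^{\md}$;
\textup{(c)} $A\supseteq A_0$.
\end{lemma}

\begin{proof}
For $\mx,\mz\in\Sph^{\md_A}$, put $H=H_{m(\mz),m(\mx)}$. Then $E_\mz H\le0$, and $|H|\le CD$ by \eqref{eq:lip}. Hence \eqref{eq:F} and \eqref{eq:taylor} give
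\[
E_\mx H\le E_\mx H-E_\mz H\le C\|\bm\theta\|.
\]
By Condition~\ref{M2}, $m(\mz)\to m(\mx)$ as $\mz\to\mx$.

Let $A_*$ consist of those $\ell$ for which $m_\oplus$ takes different values at some two points that differ only in factor $\ell$. We prove the equivalences with $A_*$ in place of $A_0$; this shows that $A_0$ exists and equals $A_*$. All risks are finite, and conditioning on $\mX$ gives $R(A)\ge R([p])$. By uniqueness of the conditional mean, equality forces $m_{\oplus,A}(\mX_A)=m_\oplus(\mX)$ almost surely. Continuity and $f>0$ then give (b). Clearly (b) implies (c). Under (c), changing the factors outside $A$ one at a time shows that $m_\oplus(\mx)$ is a continuous function of $\mx_A$ alone. Since $m_{\oplus,A}$ minimizes the risk among such functions, (a) follows.
\end{proof}

\subsection{Cross-fitted risk gaps and selected estimators}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
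Put $e_n:=r_{n,\mb}([p])$, so that $r_{n,\mb}(A)\le e_n$ for all $A$ and large $n$. Each training sample has size of order $n$, and its largest value of $D$ is at most that of the full sample. The uniform theorems therefore apply to it and give
\[
\zeta_n:=\max_{A,j}\sup_{\mx_A}d_\M\left(\hm^{(-j)}_{\mb_A,0}(\mx_A),m_{\oplus,A}(\mx_A)\right)=O_\P(e_n).
\]
The targets lie in a bounded set. When $\zeta_n\le1$, replacing a fitted value by its target thus changes the $i$th loss by at most $C\zeta_nD(Y^{(i)})$. Since $P_nD=O_\P(1)$,
\[
\widehat R(A)=\frac1n\sum_{i=1}^nd_\M^2\left(Y^{(i)},m_{\oplus,A}(\mX_A^{(i)})\right)+O_\P(e_n).
\]
If $\ell\notin A_0$, the sums for $[p]\setminus\{\ell\}$ and $[p]$ are identical by Lemma~\ref{lem:active}, so $\widehat\Delta_\ell=O_\P(e_n)=o_\P(a_n)$. If $\ell\in A_0$, the law of large numbers gives $\widehat\Delta_\ell\to R([p]\setminus\{\ell\})-R([p])>0$ in probability. Finally, a U-statistic with an integrable kernel converges almost surely to its mean \citep[Section~5.4]{Serfling1980}, so $\widehat V_Y\to V_Y>0$. The threshold thus has exact order $a_n\to0$, and it separates the two cases with probability tending to one.
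\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:post}]
By Lemma~\ref{lem:active}, $m_\oplus(\mx)=m_{\oplus,A_0}(\mx_{A_0})$ for every $\mx$. On the event $\widehat A=A_0$, whose probability tends to one, the selected estimator is $\hm_{\mh_{A_0},s}(\mx_{A_0})$. Apply the relevant uniform theorem with $A=A_0$.
\end{proof}

\section{Response spaces without totally bounded balls}

To remove Condition~\ref{M6}, we discretize the response instead of the candidate minimizer. This is a classical device for equicontinuous classes; see \citet{RangaRao1962}.

\begin{proof}[Proof of Proposition~\ref{prop:noM6}]
Condition~\ref{M6} was used to show that $\cK_A$ is totally bounded and that $\sup_\mx\mathcal E(\mx)=o_\P(1)$. The first fact also follows from the continuity in Lemma~\ref{lem:active}, which makes $\cK_A$ compact.

For the second, let $y_1=m_0,y_2,\ldots$ be dense in $\M$, and let $\pi_N(w)$ be the first point among $y_1,\ldots,y_N$ nearest to $w$. Put $\psi_N(w):=D(w)\min\{1,d_\M(w,\pi_N(w))\}$. Since $d_\M(w,\pi_N(w))\le d_\M(w,m_0)$, we have $D\circ\pi_N\le2D$. For $y,y'\in\cB$, the difference $|H_{y,y'}(w)-H_{y,y'}(\pi_N(w))|$ is at most $CD(w)$ by \eqref{eq:lip}. Factoring $d_\M^2(w,y)-d_\M^2(\pi_N(w),y)$, and likewise for $y'$, shows that it is also at most $CD(w)d_\M(w,\pi_N(w))$. It is therefore at most $C\psi_N(w)$, with $C$ independent of $N$.

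For fixed $N$, the function $H_{y,y'}\circ\pi_N$ is a linear combination of the $N$ indicators of $\{\pi_N=y_j\}$, with coefficients bounded uniformly over $y,y'\in\cB$. Applying \eqref{eq:scalar} to these indicators and \eqref{eq:abs} to $\psi_N$ in \eqref{eq:opt} gives
\[
\sup_\mx\mathcal E(\mx)\le C\,\E[\psi_N(Y)G(Y)]+o_\P(1).
\]
The expectation tends to zero as $N\to\infty$ by dominated convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Chen and M\"uller(2022)]{ChenMuller2022}
Chen, Y. and M\"uller, H.-G. (2022). Uniform convergence of local Fr\'echet regression, with applications to locating extrema and time warping for metric space valued trajectories. \emph{Annals of Statistics} 50, 1573--1592.

\bibitem[Gin\'e and Guillou(2002)]{GineGuillou2002}
Gin\'e, E. and Guillou, A. (2002). Rates of strong uniform consistency for multivariate kernel density estimators. \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques} 38, 907--921.

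\bibitem[Hansen(2008)]{Hansen2008}
Hansen, B. E. (2008). Uniform convergence rates for kernel estimation with dependent data. \emph{Econometric Theory} 24, 726--748.

\bibitem[Im(2026)]{Im2026}
Im, C. J. (2026). Local Fr\'echet regression with polyspherical predictors: Uniform convergence rates and factor selection. arXiv:2611.13240.

\bibitem[Im and Jeon(2026a)]{ImJeon2026a}
Im, C. J. and Jeon, J. M. (2026a). Local Fr\'echet regression with toroidal predictors. arXiv:2602.20572.

\bibitem[Im and Jeon(2026b)]{ImJeon2026b}
Im, C. J. and Jeon, J. M. (2026b). Local Fr\'echet regression with Riemannian predictors. arXiv:2607.24293.

\bibitem[Im et al.(2025)]{ImJeonPark2025}
Im, C. J., Jeon, J. M. and Park, B. U. (2025). Local Fr\'echet regression with spherical predictors. \emph{Electronic Journal of Statistics} 19.

\bibitem[Im et al.(2026)]{ImJeonPark2026}
Im, C. J., Jeon, J. M. and Park, B. U. (2026). A note on a local entropy condition in the Wasserstein space. arXiv:2609.08403.

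\bibitem[Im and Kurisu(2026)]{ImKurisu2026}
Im, C. J. and Kurisu, D. (2026). Robust local Fr\'echet regression: Nonasymptotic theory and minimax optimality. arXiv:2610.23757.

\bibitem[Petersen and M\"uller(2019)]{PetersenMuller2019}
Petersen, A. and M\"uller, H.-G. (2019). Fr\'echet regression for random objects with Euclidean predictors. \emph{Annals of Statistics} 47, 691--719.

\bibitem[Petersen and M\"uller(2026)]{PetersenMuller2026}
Petersen, A. and M\"uller, H.-G. (2026). Correction to Petersen and M\"uller (2019). As cited in Im (2026) and Im et al.\ (2026).

\bibitem[Ranga Rao(1962)]{RangaRao1962}
Ranga Rao, R. (1962). Relations between weak and uniform convergence of measures with applications. \emph{Annals of Mathematical Statistics} 33, 659--680.

\bibitem[Sch\"otz(2022)]{Schoetz2022}
Sch\"otz, C. (2022). Nonparametric regression in nonstandard spaces. \emph{Electronic Journal of Statistics} 16, 4679--4741.

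\bibitem[Sch\"otz(2026)]{Schoetz2026}
Sch\"otz, C. (2026). Weighted power Fr\'echet means in metric spaces with curvature bounded above. arXiv:2610.00501.

\bibitem[Serfling(1980)]{Serfling1980}
Serfling, R. J. (1980). \emph{Approximation Theorems of Mathematical Statistics}. Wiley.

\bibitem[van de Geer(2000)]{vandeGeer2000}
van de Geer, S. (2000). \emph{Empirical Processes in M-Estimation}. Cambridge University Press.

\bibitem[van der Vaart and Wellner(1996)]{vdVW1996}
van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

\end{thebibliography}

\end{document}
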